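\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Ll}{\mathrm{L}}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\Dc}{\mathscr{D}_{\mathrm{c}}}
\newcommand{\lS}{\varSigma^1_2}
\newcommand{\bS}{\boldsymbol{\Sigma}^1_2}
\newcommand{\res}{\mathbin{\upharpoonright}}
\DeclareMathOperator{\rcl}{rcl}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ind}{ind}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\setlist[enumerate]{label={\upshape(\alph*)}}

\begin{document}

\title[Constructibility degrees and prescribed directions]{Constructibility degrees and definable coverings with prescribed directions}
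\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 03E15, Secondary 03E35, 03E45}
\keywords{Sierpi\'nski coverings, constructibility degrees, breadth, fogs, clouds, sprays}

\begin{abstract}
Extending a theorem of Andretta and Notaro, we determine exactly the finite sets of directions for which a bound on the breadth of the constructibility degrees yields a $\lS$ covering of Sierpi\'nski type. Breadth at most $n$ gives a covering with finite sections already in dimension $n+2$, and this dimension is optimal. Their question on fogs, clouds and sprays has a negative answer in all its forms.
\end{abstract}
\maketitle

\section{Introduction}

Sierpi\'nski's decompositions of the plane (1919) and of space (1951) express the Continuum Hypothesis in terms of lines parallel to the coordinate axes. It later turned out that the axes play no special role. A \emph{system of directions} is a finite set $U\subseteq\R^d$ of non-zero, pairwise non-parallel vectors. An \emph{$\aleph_k$-fog} with direction $u$ is a set meeting each line parallel to $u$ in fewer than $\aleph_k$ points. One says \emph{fog} if $k=0$ and \emph{$\sigma$-fog} if $k=1$. A \emph{$(U,\aleph_k)$-covering} is a family $(A_u)_{u\in U}$ with union $\R^d$, where $A_u$ is an $\aleph_k$-fog with direction $u$. By work of Kuratowski, Davies, Bagemihl and others (see \cite{Dav,Bag,EJM}), for $|U|\ge2$,
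\[
\text{there is a $(U,\aleph_k)$-covering}\iff 2^{\aleph_0}\le\aleph_{|U|-2+k}.
\]
So only the number of directions matters.

T\"ornquist and Weiss \cite{TW} proved that Sierpi\'nski's two decompositions can be taken $\lS$ exactly when $\R\subseteq\Ll$. Andretta and Notaro \cite[\S4]{AN} extended this to all dimensions, using the upper semi-lattice $\Dc$ of constructibility degrees. If $n\in\omega$, $k\le1$ and $U$ is the canonical basis of $\R^{n+3-k}$, then
\begin{equation}\label{eq:AN}
\text{there is a $\lS$ $(U,\aleph_k)$-covering}\iff \text{$\Dc$ has breadth at most $n$}.
\end{equation}
They asked \cite[\S5.1]{AN} whether, for $n\geq1$, breadth at most $n$ also yields a covering of the plane by $n+3$ $\lS$ fogs, or by $n+2$ $\lS$ $\sigma$-fogs. They asked the same about \emph{clouds} and \emph{sprays}, where parallel lines are replaced by lines through a given center and by circles with a given center.

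We show that for definable coverings the geometry of $U$ does matter, and we identify the relevant invariant. Let
\[
\nu_n(U)=\min\bigl\{\,|\{S+\R u\mid u\in U\setminus S\}| \bigm| S\subseteq\R^d\text{ a linear subspace, }\dim S\le n\bigr\}.
\]
This is the least number of directions that remain modulo a subspace of dimension at most $n$. Our main results are the following, for $k\le 1$.
\begin{itemize}
\item If $\Dc$ has breadth at most $n$, then every $U$ with $\nu_n(U)\ge3-k$ has a $\lS(U)$ $(U,\aleph_k)$-covering (Theorem~\ref{th:positive}).
\item For each $n\ge1$ there is a model in which $\Dc$ has breadth $n$ and no other $U$ has such a covering, even if arbitrary real parameters are allowed (Theorem~\ref{th:negative}).
\end{itemize}
For instance, if $\Dc$ is linearly ordered, then $\R^3$ is the union of five $\lS$ fogs. Four need not suffice, and the plane need not be the union of even countably many $\bS$ $\sigma$-fogs, $\sigma$-clouds and $\sigma$-sprays.

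Section~\ref{sec:prelim} collects the tools. The coverings are constructed in Section~\ref{sec:positive} and the model in Section~\ref{sec:model}. In Section~\ref{sec:class} we decide, for each rational $U$, whether the existence of a $\lS$ covering is provable, refutable or independent once the breadth is given. Section~\ref{sec:questions} lists two questions.

\subsection*{Notation}
We follow \cite{Jech}; stronger conditions are smaller. Finite tuples and finite sets of reals are coded by reals. A tuple of reals is \emph{independent} over a field if it is algebraically independent over it, and $\rcl(X)$ is the real closure of $\Q(X)$ in $\R$. Independence results assume that $\ZFC$ is consistent.

\section{Preliminaries}\label{sec:prelim}

\subsection{Systems of directions}
If a linear map sends $u'$ to a non-zero multiple of $u$, then the preimage of an $\aleph_k$-fog with direction $u$ is an $\aleph_k$-fog with direction $u'$. We call this \emph{pulling back}. The \emph{rank} of $U$ is the dimension of its span.

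\begin{lemma}\label{lem:nu}
\leavevmode
\begin{enumerate}
\item $\nu_n(U)\ge2$ if and only if $U$ has rank at least $n+2$.
\item $\nu_n(U)\ge3$ if and only if either $U$ has rank at least $n+3$, or $U$ has rank $n+2$ and is not contained in the union of two proper subspaces of its span.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\nu_n(U)\le2$ exactly when $U\subseteq(S+\R v)\cup(S+\R w)$ for some vectors $v,w$ and some $S$ of dimension at most $n$. We have $\nu_n(U)\le1$ exactly when one can take $w=0$. Now note that two distinct hyperplanes of a space of dimension $n+2$ meet in dimension $n$.
\end{proof}

In particular, $2n+3$ vectors in general position in $\R^{n+2}$ have $\nu_n\ge3$, and no smaller system in $\R^{n+2}$ does.

\subsection{Constructibility degrees}\label{sec:ranks}
The semi-lattice $\Dc$ has \emph{breadth at most $n$} if every finite set of reals is constructible from a subset of size at most $n$. This implies $\omega_1^{\Ll}=\omega_1$, for otherwise there are $n+1$ mutually Cohen generic reals over $\Ll$.

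Assume $\omega_1^{\Ll}=\omega_1$ and fix a real $a$. For $\alpha<\omega_1$, let $e_\alpha$ be the $<_{\Ll[a]}$-least real computing $a$, a well-ordering of type $\omega+\alpha$, and each $e_\beta$ with $\beta<\alpha$. Write
\[
x\le_\alpha y\quad\text{for}\quad x\in\varDelta^1_1(y,e_\alpha).
\]
These preorders increase with $\alpha$, and $x\in\Ll[a,y]$ if and only if $x\le_\alpha y$ for some $\alpha$. Let $\rk(x/y)$ be the least such $\alpha$. If $x$ is algebraic over the coordinates of $a$ and $y$, then $x\le_0y$. When $x\le_\alpha y$, let $\ind_\alpha(x/y)\in\omega$ be the least $\varDelta^1_1(y,e_\alpha)$-index of $x$. Together with $\alpha$ and $y$, it determines $x$.

The graphs of $\rk$ and $\ind$ are $\Sigma_1(a)$ over $\mathrm H_{\omega_1}$, since the map $\alpha\mapsto e_\alpha$ and all $\varPi^1_1$ relations are $\Delta_1(a)$ there. Sets of reals that are $\Sigma_1(a)$ over $\mathrm H_{\omega_1}$ are $\lS(a)$ \cite[Lemma 25.25]{Jech}.

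\subsection{Semialgebraic functions}
Fix in $\Ll$ a list $g_0,g_1,\dots$ of all continuous functions $\R^l\to\R$, for all $l$, definable without parameters in the ordered field $\R$. Let $D$ be a subfield of $\R$. A \emph{$D$-term} is a function $g_i(\bar e,\cdot)$ with $\bar e$ from $D$. A \emph{$D$-chart} is a homeomorphism between open subsets of $\R^l$ given in both directions by $D$-terms. A \emph{part} of a chart is a tuple of some of its components. We use four facts.
\begin{enumerate}[label=(S\arabic*)]
\item If a set semialgebraic over $D$ contains a point independent over $D$, then it is a neighborhood of that point.
\item A function on $\R^l$ semialgebraic over $D$ is analytic off the zero set of a non-zero polynomial over $D$.
\item The elements of $\rcl(D,\bar a)$ are the values of the $D$-terms at $\bar a$.
\item If $\bar t$ is a tuple of $D$-terms, and $\bar a$ and $\bar t(\bar a)$ are each independent over $D$, then near $\bar a$ the tuple $\bar t$ is part of a $D$-chart.
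\end{enumerate}
The first two are standard \cite{BCR}. For (S3), write the element as the value of a parameter-free definable function at a tuple independent over $\Q$, and compose with the retraction onto a small rational box around that tuple. For (S4), add coordinates of $\bar a$ to $\bar t(\bar a)$ to get a transcendence basis. Express $\bar a$ in terms of it by (S3), and apply (S1) to both compositions.

\section{Definable coverings}\label{sec:positive}

We first extend \eqref{eq:AN} to linearly dependent directions.

\begin{theorem}\label{th:positive}
For $n\in\omega$ and $k\le1$, the following are equivalent:
\begin{enumerate}
\item $\Dc$ has breadth at most $n$.
\item Every system of directions $U$ with $\nu_n(U)\ge3-k$ has a $\lS(U)$ $(U,\aleph_k)$-covering.
\end{enumerate}
In particular, {\upshape(a)} implies that $\R^{n+2}$ is the union of $2n+3$ $\lS$ fogs.
\end{theorem}

By reduction, the covering can be taken to be a $\varDelta^1_2(U)$ partition. The last step of the proof, a comparison inside a countable set known to two lines, goes back to Sierpi\'nski and is also used in \cite{TW,AN}. The difficulty is to find such a set when no three directions are coplanar.

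\begin{proof}
(b)$\Rightarrow$(a). Apply \eqref{eq:AN}.

(a)$\Rightarrow$(b). If $U$ has rank at least $n+3-k$, pull back the covering in \eqref{eq:AN}, and assign the empty set to the unused directions. By Lemma~\ref{lem:nu}, and after projecting onto the span of $U$, we are left with one case: $k=0$, $d=n+2$, and $U$ is not contained in the union of two proper subspaces.

For $p\in\R^d$ and distinct $v,w\in U$, let $p_v$ and $p_{vw}$ be the orthogonal projections of $p$ on $v^\perp$ and on $\{v,w\}^\perp$. Say that $v,w$ are \emph{linked at $p$} if $p\in\Ll[U,p_{vw}]$.

We claim that at each $p$ there are three pairwise linked directions. Write $p$ in a basis taken from $U$. Some $n$ of its coordinates construct the remaining two, and the basis vectors $v,w$ corresponding to these two are linked. In particular $p\in\Ll[U,p_v]$. Now let $v,u_0,\dots,u_n$ be any basis from $U$ containing $v$. Modulo $U$, the point $p_v$ is equivalent to the last $n+1$ coordinates of $p$. One of them is constructible from the other $n$, so $v$ is linked to some $u_j$. Hence $v$ and the vectors not linked to $v$ lie in a proper subspace. The same holds for $w$. Any $z\in U$ outside these two subspaces is linked to both $v$ and $w$, which proves the claim.

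Use Section~\ref{sec:ranks} with $a=U$. For distinct $v,w,z\in U$ put
\[
\alpha_v^{wz}(p)=\max\{\rk(p_v/p_{vw}),\ \rk(p_v/p_{vz})\},
\]
when this is defined. It depends on $p$ only through $p_v$. Let $p\in A_v$ if there are $w,z$ and $\alpha$ such that
\[
\alpha_v^{wz}(p)=\alpha_w^{vz}(p)=\alpha
\quad\text{and}\quad
\ind_\alpha(p_w/p_{vw})\le\ind_\alpha(p_v/p_{vw}).
\]
This set is $\lS(U)$. Given $p_v$, $w$ and $z$, the values $p_{vw}$, $\alpha$ and $\ind_\alpha(p_v/p_{vw})$ are determined. This leaves finitely many possibilities for $p_w$, and hence for $p$. So $A_v$ is a fog with direction $v$.

Finally, let $v,w,z$ be pairwise linked at $p$. The three ordinals $\alpha_v^{wz}(p)$, $\alpha_w^{vz}(p)$, $\alpha_z^{vw}(p)$ are then defined. Suppose that the first two are at most $\beta$. Then $p_{vz},p_v,p_{vw},p_w,p_{wz}$ are all $\le_\beta$-equivalent. As $p_z$ is algebraic over $U,p_v,p_w$, the third ordinal is also at most $\beta$. By symmetry, the largest of the three ordinals occurs at least twice, say for $v$ and $w$. Then $p\in A_v\cup A_w$.
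\end{proof}

With a definable transcendence basis, the number of directions is again all that matters. This will be used in Section~\ref{sec:class}.

\begin{proposition}\label{prop:basis}
Suppose that $\Dc$ has breadth at most $n$ and that $\R$ has a $\lS$ transcendence basis $B$. Let $k\le1$, and let $X$ and $\pi_i\colon X\to\R^l$, for $i<n+3-k$, be semialgebraic over a tuple $a$. Assume that $(\pi_i,\pi_j)$ is finite-to-one whenever $i\ne j$. Then $X$ is covered by $\lS(a)$ sets $A_i$ such that $A_i$ meets each fiber of $\pi_i$ in fewer than $\aleph_k$ points.
\end{proposition}

\begin{proof}
Let $s(y)$ be the least finite subset of $B$ over which $(a,y)$ is algebraic. The graph of $s$ is $\lS(a)$. Put $p\in A_i$ if, for some $j\ne i$ and some $F\subseteq s(\pi_ip)$,
\begin{itemize}
\item when $k=1$: $\rk(\pi_jp/F)\le\rk(\pi_ip/F)$, both being defined;
\item when $k=0$: these ranks have a common value $\alpha$, and $\ind_\alpha(\pi_jp/F)\le\ind_\alpha(\pi_ip/F)$.
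\end{itemize}
As $\pi_ip$ leaves finitely many choices for $F$, the fibers have the required size.

Given $p\in X$, choose $F\subseteq s(p)$ of size at most $n$ that constructs $s(p)$. Since $s(p)=s(\pi_ip)\cup s(\pi_jp)$ for $i\ne j$, each element of $F$ is missing from at most one $s(\pi_ip)$. So $F\subseteq s(\pi_ip)$ for at least $3-k$ indices $i$. If $k=1$, this shows that $p$ is covered. If $k=0$, each of the three ranks $\rk(\pi_ip/F)$ is at most the maximum of the other two. So two of them agree, and $p$ is covered.
\end{proof}

\section{A model with few definable coverings}\label{sec:model}

The next theorem shows that Theorem~\ref{th:positive} is sharp. It also shows that the dimension cannot be lowered by using curves in place of lines, or countably many sets.

\begin{theorem}\label{th:negative}
For every $n\ge1$ there is a generic extension of $\Ll$ in which $\Dc$ has breadth exactly $n$ and the following hold.
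\begin{enumerate}
\item If $k\le1$ and $\nu_n(U)<3-k$, then there is no $\bS$ $(U,\aleph_k)$-covering.
\item There are no $\bS$ sets $A_i$ and semialgebraic maps $\pi_i\colon\R^{n+1}\to\R^n$, for $i\in\omega$, such that $\R^{n+1}=\bigcup_iA_i$ and each $\pi_i$ is countable-to-one on $A_i$.
\end{enumerate}
\end{theorem}

Fix $n\geq1$. We use one forcing for (a) and another for (b). Each adds a point of $\R^n$ that stays generic under uncountably many transformations, which destroys coverings. Each also adds no long chains of degrees, in the following sense. Given a ground model $N$, write $r\le_Nr'$ if $r\in\Ll[a,r']$ for some real $a\in N$. A forcing has \emph{height at most $n$} if its extensions contain no chain of reals $r_0<_N\dots<_Nr_{n+1}$. We begin with the property that controls the iteration.

\subsection{Fusion}
Fix in $\Ll$ a sequence of positive integers $(\ell_m)_{m\in\omega}$, large enough for the bounds that occur in Lemmas~\ref{lem:Tfusion} and~\ref{lem:game}. These bounds depend only on $n$ and $m$.

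\begin{definition}
A \emph{frame of size $\ell$} for a forcing $\mathbf Q$ is a non-empty poset $W$ with order-preserving maps $w\mapsto w[j]\in\mathbf Q$, for $j<\ell$, such that:
\begin{enumerate}[label=(F\arabic*)]
\item $w[j]$ and $w'[j']$ are incompatible whenever $j\ne j'$;
\item if $q\le w[j]$, then $w'[j]\le q$ for some $w'\le w$.
\end{enumerate}
In round $m$ of the \emph{fusion game from $p\in\mathbf Q$}, player I plays a frame $W_m$ of size $\ell_m$, and player II picks $w_m\in W_m$. Player I wins if there is $q\le p$ below which every set $\{w_m[j]\mid j<\ell_m\}$ is predense. We say that $\mathbf Q$ \emph{has fusion} if I has a winning strategy from every $p$.
\end{definition}

By (F2), player II can put all the $w_m[j]$ in a given dense open set. Doing this inside a countable elementary submodel shows that a forcing with fusion is proper. The game is a variant of those in \cite{Ros}, and the next proof follows the usual analysis of iterated Sacks forcing \cite{BL,Mil}.

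\begin{lemma}\label{lem:iteration}
Let $G$ be generic over $\Ll$ for a countable support iteration $\langle\mathbf P_\xi,\dot{\mathbf Q}_\xi\mid\xi<\omega_1\rangle$ of forcings that have fusion and add reals. Let $\delta<\omega_1$, and let $r\in\Ll[G]$ be a real such that $r\notin\Ll[G_{\xi+1}]$ for all $\xi<\delta$. Then every real of $\Ll[G_\delta]$ is in $\Ll[r]$.
\end{lemma}

\begin{proof}
By properness $r\in\Ll[G_\gamma]$ for some countable $\gamma>\delta$. Take a $\mathbf P_\gamma$-name $\dot r$ for it, as an element of $2^\omega$. By mixing with a name for a real added by $\dot{\mathbf Q}_\delta$, we may assume that every condition forces the hypothesis on $\dot r$. Given a $\mathbf P_\delta$-name $\dot a$ for an element of $2^\omega$ and $p\in\mathbf P_\gamma$, we find an extension of $p$ forcing $\dot a\in\Ll[\dot r]$.

Write $\gamma$ as an increasing union of finite sets $E_m$, and put $p_0=p$. When $\xi$ first enters $E_m$, we start a $\mathbf P_\xi$-name for a run of the fusion game from $p_m(\xi)$, in which I follows a winning strategy. At step $m$, let $\dot W_\xi$ name the next frame in this run if $\xi\in E_m$. If $\xi\notin E_m$, let it name the cone below $p_m(\xi)$, viewed as a frame of size $1$.

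A \emph{state} is a function $w$ on $\gamma$ with $\Vdash_\xi w(\xi)\in\dot W_\xi$. Write $w'\le w$ if $\Vdash_\xi w'(\xi)\le w(\xi)$ for all $\xi$. There are finitely many functions $\sigma$ choosing an index in each frame, and each gives a condition $w[\sigma]=\langle w(\xi)[\sigma(\xi)]\mid\xi<\gamma\rangle$. Suppose that $q\le w[\sigma]\res\beta$. For $\xi<\beta$, let $w'(\xi)$ name a witness to (F2) for $q(\xi)$ if $q\res\xi$ is in the generic filter, and $w(\xi)$ otherwise. For $\xi\ge\beta$ let $w'(\xi)=w(\xi)$. Then $w'\le w$, and by induction $w'[\sigma]\res\beta\le q$. We say that $w'$ \emph{absorbs $q$ at $\sigma$}.

Suppose that $\sigma(\xi)\ne\sigma'(\xi)$ for some $\xi<\delta$. We claim that any state $w$ has an extension whose conditions at $\sigma$ and $\sigma'$ force different values on some bit of $\dot r$. As $\dot r$ is forced to be outside $\Ll[G_{\xi+1}]$, there are $q_0,q_1\le w[\sigma]$ with the same restriction to $\xi+1$ that force different values on some $\dot r(l)$. Let $w^1$ absorb this restriction at $\sigma$. Choose $q\le w^1[\sigma']$ deciding $\dot r(l)$, and $i$ such that $q_i$ decides it differently. Let $w^2\le w^1$ absorb $q$ at $\sigma'$. By (F1), $w^2[\sigma]\res(\xi+1)$ is incompatible with $q\res(\xi+1)$, so it forces $w^2(\eta)=w(\eta)$ for all $\eta>\xi$. Therefore
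\[
\bigl(w^2[\sigma]\res(\xi+1)\bigr)^\frown\bigl(q_i\res(\xi,\gamma)\bigr)
\]
extends both $w^2[\sigma]$ and $q_i$. Absorbing it at $\sigma$ proves the claim.

After finitely many extensions we get a state $w_m$ that separates all such pairs $\sigma,\sigma'$, and such that each $w_m[\sigma]\res\delta$ decides $\dot a(m)$. For $\xi\in E_m$ let II play $w_m(\xi)$. For $\xi\notin E_m$ put $p_{m+1}(\xi)=w_m(\xi)$.

At the end, let $p_*(\xi)$ name a condition witnessing that I has won at $\xi$. Then $p_*\le p$, and $p_*$ forces that for each $m$ some $w_m[\sigma]$ is in the generic filter. To compute $a(m)$ in $\Ll[r]$, take any $\sigma$ such that all bits of $\dot r$ decided by $w_m[\sigma]$ agree with $r$. All such $\sigma$ have the same restriction to $\delta$, so $w_m[\sigma]\res\delta$ decides $\dot a(m)$ correctly.
\end{proof}

\subsection{A translation-invariant forcing}
Let $K=\{\kappa_m\mid m\in\omega\}$ be a countable subfield of $\R$. Put
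\[
F_0=\{-1,0,1\},\qquad F_{m+1}=(F_m+F_m)\cup F_mF_m\cup\{\pm\kappa_m\}.
\]
For a sequence $\bar\tau=(\tau_m)_{m\in\omega}$ in $K\setminus\{0\}$, let $H_j=H_j(\bar\tau)$ be the set of finite sums $\sum_mc_m\tau_{j+m}$ with $c_m\in F_m$. The forcing $\mathbf T_K$ consists of the compact subsets of $\R^n$ that include a set $\bar c+H_0(\bar\tau)^n$ with $\bar c\in\R^n$. It is ordered by inclusion. It is a relative of Silver forcing and of the forcings associated with actionable hypergraphs in \cite{Zap}.

Let $p\supseteq\bar c+H_0^n$ be a condition. We have $H_{j+1}+H_{j+1}\subseteq H_j$ and $F_iH_{j+i+1}\subseteq H_j$. As $H_0$ is bounded, the diameters of the $H_j$ tend to $0$. So the $H_j$ form a neighborhood base at $0$ for a non-discrete group topology on $K$. It refines the Euclidean topology and makes all $K$-linear maps $K^l\to K^{l'}$ continuous. We call it the \emph{$\bar\tau$-topology}; bars over sets still denote Euclidean closures. Each $\overline{H_j}$ is a perfect set. Taking $P=\overline{H_j}$ and $q=\bar c+P^n$ for large $j$ gives:
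\begin{enumerate}[label=(R)]
\item For each condition $p$ and each finite $E\subseteq K^n$, there are $q\le p$ of arbitrarily small diameter and an uncountable $P\subseteq\R$, with $P\cap K$ infinite, such that $q+\tau E\subseteq p$ for all $\tau\in P$.
\end{enumerate}
In particular, the conditions in a generic filter have a unique common point $\bar x$. Translations by ground model vectors $\bar v$ are automorphisms of $\mathbf T_K$. So $\bar x+\bar v$ is also a generic point, and it yields the same extension.

\begin{lemma}\label{lem:Tfusion}
$\mathbf T_K$ has fusion and height at most $n$.
\end{lemma}

\begin{proof}
Put $p_0=p$. In round $m$, player I uses (R) to choose $\tau_m\in K\setminus\{0\}$ and a condition $p'_m$ with $p'_m+\tau_mF_m^n\subseteq p_m$. Let $\Gamma_m=\sum_{j\le m}\tau_jF_j^n$, and shrink $p'_m$ so that its translates by $\Gamma_m$ are pairwise disjoint. The cone below $p'_m$, with the translations by elements of $\Gamma_m$, is a frame whose size is bounded in terms of $n$ and $m$. Pad it to size $\ell_m$ with translations by distant integer vectors. Let $p_{m+1}$ be II's answer. The compact sets $p_{m+1}+\Gamma_m$ decrease, and their intersection $q$ includes $\bar c+H_0(\bar\tau)^n$ for any $\bar c\in\bigcap_mp_m$. So $q$ is a condition. Every extension of $q$ of small enough diameter lies in one of the translates $p_{m+1}+\bar s$ with $\bar s\in\Gamma_m$. Hence I wins.

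Let $\dot r$ name an element of $2^\omega$. If II decides $\dot r(m)$ in round $m$, we obtain a continuous $f\colon q\to2^\omega$ with $q\Vdash\dot r=f(\bar x)$. We now canonize $f$, in the spirit of \cite{DGPV}. After a translation we may assume that $\bar c=0$. Give $K$ the $\bar\tau$-topology. Choose a subspace $S\subseteq K^n$ of maximal dimension for which there is a non-empty open $O\subseteq H_0^n$ such that $f$ is constant on the intersection of $O$ with each coset of $S$. Let $\lambda\colon K^n\to K^l$ be a linear surjection with kernel $S$, and extend it linearly to $\R^n$. On $K^n$ it is continuous and open, so $f=h\circ\lambda$ on $O$ with $h$ continuous.

Let $\bar v\in K^l\setminus\{0\}$. The equation $h(\bar z+\tau\bar v)=h(\bar z)$ cannot hold on a non-empty open set of pairs $(\bar z,\tau)$. Otherwise $h(\bar z+\tau\bar v)$ would not depend on $\tau$ there. Then, inside some non-empty open set, $h$ would be constant along the cosets of $K\bar v$, against the maximality of $S$. So this equation holds only on a nowhere dense set.

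Starting with $O_0=O$, we can therefore choose $\tau'_m\in K\setminus\{0\}$ and non-empty open sets $O_{m+1}\subseteq K^n$ as follows, where $\Gamma'_m=\sum_{j\le m}\tau'_jF_j^n$ and $\Gamma'_{-1}=\{0\}$:
\begin{itemize}
\item $O_{m+1}+\tau'_mF_m^n\subseteq O_m$, and $O_{m+1}$ has diameter less than $2^{-m}$;
\item if $\bar s\in\Gamma'_{m-1}$ and $\bar v,\bar v'\in F_m^n$ satisfy $\lambda\bar v\ne\lambda\bar v'$, then $\overline{O_{m+1}}+\bar s+\tau'_m\bar v$ and $\overline{O_{m+1}}+\bar s+\tau'_m\bar v'$ have disjoint images under $f$, and also under $\lambda$.
\end{itemize}
Indeed, the pairs $(\bar y,\tau)$ with $\bar y+\tau F_m^n\subseteq O_m$ form a non-empty open set. Pick one such pair $(\bar y,\tau'_m)$ outside finitely many nowhere dense sets, and let $O_{m+1}$ be a small neighborhood of $\bar y$.

As before, $q'=\bigcap_m(\overline{O_{m+1}}+\Gamma'_m)$ is a condition below $q$. Consider two pieces $\overline{O_{m+1}}+\bar s$ and $\overline{O_{m+1}}+\bar s'$, with $\bar s,\bar s'\in\Gamma'_m$. If $\lambda\bar s=\lambda\bar s'$, they have the same image under $f$ and the same image under $\lambda$. Otherwise both pairs of images are disjoint, as one sees from the first summand at which $\bar s$ and $\bar s'$ differ modulo $S$. By uniform continuity, $f$ and $\lambda$ have the same fibers on $q'$. So $q'$ forces $\dot r\equiv_N\lambda(\bar x)$.

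It follows that the $\le_N$-degree of a real $r$ in the extension is determined by the space of $K$-linear forms $\varphi$ with $\varphi(\bar x)\le_Nr$. This space increases with $r$ and has dimension at most $n$. So the height is at most $n$.
\end{proof}

\begin{lemma}\label{lem:Tcover}
Let $I_0,I_1,I_2$ be disjoint finite sets, and let $\bar v_i\in K^n$, with $\bar v_i\ne0$ for $i\in I_2$. Then $\mathbf T_K$ forces that $\R^n\times\R^2$ is not covered by $\bS$ sets $A_i$, coded in the ground model, such that $A_i$ is
\begin{itemize}
\item a $\sigma$-fog with direction $(\bar v_i,0,1)$ for $i\in I_0$,
\item a fog with direction $(\bar v_i,1,0)$ for $i\in I_1$,
\item a $\sigma$-fog with direction $(\bar v_i,0,0)$ for $i\in I_2$.
\end{itemize}
\end{lemma}

\begin{proof}
Suppose that $p$ forces that the $A_i$ form such a covering. The set
\[
\{t\in\R\cap N\mid\exists s\in K\ \exists i\in I_0\ (\bar x+t\bar v_i,s,t)\in A_i\}
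\]
is forced to be countable. By properness, some $p_0\le p$ forces it to be included in a countable set $C_0\in N$. By (R), choose $t\notin C_0$ and $p_1\le p_0$ with $p_1-t\bar v_i\subseteq p_0$ for all $i\in I_0$. If $\bar x$ is generic below $p_1$, then $\bar x-t\bar v_i$ is generic below $p_0$. Hence $p_1$ forces $(\bar x,s,t)\notin A_i$ for all $s\in K$ and $i\in I_0$.

Next, let $p_2\le p_1$ force that the finite set $\{s\in K\mid\exists i\in I_1\ (\bar x+s\bar v_i,s,t)\in A_i\}$ equals some given $C_1$. By (R), choose $s\in K\setminus C_1$ and $p_3\le p_2$ with $p_3-s\bar v_i\subseteq p_2$ for all $i\in I_1$. As before, $p_3$ forces $(\bar x,s,t)\notin A_i$ for $i\in I_1$.

So there are $i\in I_2$ and $p_4\le p_3$ forcing $(\bar x,s,t)\in A_i$. We may assume that $p_4$ also forces $\{\tau\in\R\cap N\mid(\bar x+\tau\bar v_i,s,t)\in A_i\}\subseteq C_2$ for a countable $C_2\in N$. Choose $\tau\notin C_2$ and $p_5\le p_4$ with $p_5+\tau\bar v_i\subseteq p_4$. Then $p_5$ forces $(\bar x+\tau\bar v_i,s,t)\in A_i$, a contradiction.
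\end{proof}

\subsection{Forcing with Polish fields}
For part (b) we need invariance under non-linear maps.

\begin{definition}
A \emph{field pair} $(Z,D)$ consists of:
\begin{itemize}
\item a real closed subfield $Z$ of $\R$, with a Polish topology that has no isolated points, refines the Euclidean topology, and makes every $g_i$ continuous;
\item a countable real closed subfield $D$ that is dense in $Z$.
\end{itemize}
Write $(Z',D')\le(Z,D)$ if $D\subseteq D'$, $Z'\subseteq Z$, and the inclusion $Z'\to Z$ is continuous. The forcing $\mathbf F_l$ consists of the triples $(Z,D,O)$ where $(Z,D)$ is a field pair and $O\subseteq Z^l$ is non-empty and open. Put $(Z',D',O')\le(Z,D,O)$ if $(Z',D')\le(Z,D)$ and $O'\subseteq O$.
\end{definition}

For example, $(\R,D)$ is a field pair for each countable real closed $D$. If $(Z',D')\le(Z,D)$, then $(Z',D',O\cap Z'^{\,l})$ is a condition below $(Z,D,O)$, because $D$ is dense in $Z$. We record three more facts.
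\begin{enumerate}[label=(P\arabic*)]
\item The tuples independent over a given countable field are comeager in $Z^l$. Indeed, a non-zero polynomial does not vanish on a product of infinite sets.
\item A descending sequence of field pairs $(Z_m,D_m)$ has the lower bound $(Z_\omega,D_\omega)=(\bigcap_mZ_m,\bigcup_mD_m)$, with the topology generated by those of the $Z_m$. This topology is Polish, since $Z_\omega$ is the diagonal of $\prod_mZ_m$. Each of its non-empty open sets contains infinitely many points of $D_\omega$.
\item Let $O\subseteq Z^l$ be open, and let $\bar t$, of length $l'$, be part of a $D$-chart whose domain includes $O$. Then $\bar t[O]$ is open, and $\bar t[O]\cap Z'^{\,l'}=\bar t[O\cap Z'^{\,l}]$ whenever $(Z',D')\le(Z,D)$. Indeed, the chart is a homeomorphism for the topology of $Z$. To find a preimage in $Z'^{\,l}$, move the remaining components of the chart into $D$ and apply its inverse.
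\end{enumerate}

The following construction is the core of the argument.

\begin{lemma}\label{lem:game}
Let $(Z_0,D_0,O)\in\mathbf F_n$, and consider the following game. In round $m$, player I plays a non-empty open $O_m\subseteq Z_m^{n+m}$ and a finite set $R_m$ of parts of $D_m$-charts defined on $O_m$, such that the sets $\bar t[O_m]$, for $\bar t\in R_m$, are bounded and pairwise disjoint. Player II answers with
\[
(Z_{m+1},D_{m+1},O'_m)\le(Z_m,D_m,O_m)\quad\text{in }\mathbf F_{n+m}.
\]
Player I has a strategy, with $|R_m|$ bounded in terms of $n$ and $m$, that guarantees the following. There is $(Z_*,D_*,O_*)\le(Z_0,D_0,O)$, with $(Z_*,D_*)\le(Z_\omega,D_\omega)$, such that
\begin{equation}\label{eq:capture}
\bar y\in\bigcup\nolimits_{\bar t\in R_m}\bar t[O'_m]
\end{equation}
holds
\begin{enumerate}
\item for all $m$, if $\bar y\in O_*$;
\item for all large $m$, if $\bar y$ is a tuple from $Z_*$ independent over $D_\omega$.
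\end{enumerate}
\end{lemma}

\begin{proof}
\emph{The strategy.} As the pairs appear, fix enumerations of the $D_m$ and complete metrics $\rho_m$ for the $Z_m$, with $|y-y'|\le\rho_m(y,y')\le\rho_{m+1}(y,y')$. Define finite sets of $D_m$-terms in $n+m$ variables as follows. The set $T_{m,0}$ consists of the variables, the constant $0$, and the first $m$ elements of each of $D_0,\dots,D_m$. For $j<m$, the set $T_{m,j+1}$ consists of $T_{m,j}$ and all $g_i(\bar t)$ with $i<m$ and $\bar t$ from $T_{m,j}$. Put $T_m=T_{m,m}$.

At the start of round $m$, player I has a connected Euclidean open set $B_m\subseteq\R^{n+m}$ on which all terms of $T_m$ are analytic, and a non-empty open subset $\tilde O_m$ of $Z_m^{n+m}$ included in $B_m$. Initially $B_0=\R^n$ and $\tilde O_0=O$. For a tuple $\bar t$ from $T_m$, let $J_m(\bar t)$ be the ideal of real polynomials vanishing on $\bar t[B_m]$. It is prime, by analyticity. Fix a point of $\tilde O_m$ independent over $D_m$. If the value of $\bar t$ there is dependent over $D_m$, then $J_m(\bar t)$ contains a non-zero polynomial over $D_m$, by (S1). Otherwise (S4) shows that $\bar t$ is part of a $D_m$-chart near that point and that $J_m(\bar t)=0$. In this case we call $\bar t$ \emph{free}.

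Let $R_m$ be the set of free tuples, identifying those that agree on $B_m$. A free tuple has no repeated entries, so $|R_m|$ is bounded as required. Distinct members of $R_m$ differ at the chosen point, by (S1). So a small neighborhood $O_m\subseteq\tilde O_m$ of that point gives a legal move.

After II's answer, choose $\bar a_m\in O'_m$ independent over $D_{m+1}$. Note that $T_{m+1}$ is now known. Choose radii $\varepsilon_m=\varepsilon_{m,m}>\dots>\varepsilon_{m,0}>0$, in this order, with $\varepsilon_m<2^{-m}$ and, if $m>0$, $\varepsilon_m<\varepsilon_{m-1,0}$. Let $V_{m,j}$ be the open $\varepsilon_{m,j}$-neighborhood of the finite set $T_{m,j}(\bar a_m)$ in $(Z_{m+1},\rho_{m+1})$. We take the radii so small that:
\begin{enumerate}[label=(\roman*)]
\item distinct points of $T_m(\bar a_m)\cup T_{m+1}(\bar a_m,0)$ are at Euclidean distance more than $3\varepsilon_m$;
\item for free $\bar t$, the set $\bar t[O'_m]$ includes the product of the $\rho_{m+1}$-balls of radius $\varepsilon_m$ around the entries of $\bar t(\bar a_m)$;
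\item for $i,j<m$, the function $g_i$ maps tuples from $V_{m,j}$ into $V_{m,j+1}$.
\end{enumerate}
Next choose $B_{m+1}=B\times(0,\eta)$, where $B\subseteq B_m$ is a Euclidean ball around $\bar a_m$, so that for each $t\in T_{m+1}$:
\begin{enumerate}[label=(\roman*),start=4]
\item on $B_{m+1}$, the term $t$ is analytic and stays within $\varepsilon_m$ of $t(\bar a_m,0)$;
\item if $t'\in T_m$ and $t(\bar a_m,0)=t'(\bar a_m)$, then $t(\cdot,0)=t'$ on $B$.
\end{enumerate}
Here (v) is possible by (S1). For (iv), write the polynomial from (S2) as $s^jQ(\bar z,s)$ with $Q(\bar z,0)$ non-zero, and note that $Q(\bar a_m,0)\ne0$.

Finally, let $\tilde O_{m+1}\subseteq B_{m+1}$ be a non-empty open subset of $Z_{m+1}^{n+m+1}$ with two properties. Its closure in that space lies in $O'_m\times Z_{m+1}$, and its points are coordinatewise at $\rho_{m+1}$-distance less than $\varepsilon_{m,0}$ from $(\bar a_m,0)$. Such a set exists because every neighborhood of $0$ in $Z_{m+1}$ contains positive numbers.

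\smallskip
\emph{The field.} For $m\ge1$, choose a continuous $\varphi_m\colon Z_{m+1}\to[0,m]$ such that, for all $j\le m$, we have $\varphi_m\le j$ on $V_{m,j}$ and $\varphi_m\ge j$ off $V_{m,j}$. A sum of $m$ Urysohn functions does this. Let
\[
Z_*=\{y\in Z_\omega\mid\varphi_m(y)/m\to0\}.
\]
The map $y\mapsto(y,(\varphi_m(y)/m)_{m\geq1})$ identifies $Z_*$ with a closed subset of $Z_\omega\times c_0$, where $c_0$ is the Banach space of null sequences. This gives $Z_*$ a Polish topology. By (iii),
\[
\varphi_m(g_i(\bar y))\le\max\nolimits_j\varphi_m(y_j)+2\qquad\text{for }m>i.
\]
So $Z_*$ is closed under every $g_i$, and it is a real closed field by (S3). The same inequality shows that $g_i$ is continuous on $Z_*$: it makes the tail of the $c_0$-component uniformly small near any given point, and the finitely many other components are continuous. Each element of $D_\omega$ is in $V_{m,0}$ for all large $m$, so $D_\omega\subseteq Z_*$.

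The points $\bar a_m$ converge coordinatewise, in all the metrics, to a sequence $\bar b=(b_j)_{j\in\omega}$ in $Z_\omega$ with $\bar b\res(n+m)\in O'_m$ for all $m$. By the choice of the sets $\tilde O_{m+1}$, every $b_j$ belongs to every $V_{m,0}$. Moreover $b_j>0$ for $j\ge n$, and $b_j\to0$ in $Z_\omega$. All the $\varphi_m$ vanish at the $b_j$ and at $0$, so $b_j\to0$ in $Z_*$. Thus the topological group $Z_*$ has no isolated points.

Let $D_*\supseteq D_\omega$ be a countable dense real closed subfield of $Z_*$. Let $O_*$ be the set of $\bar y\in Z_*^n$ such that $\rho_1(y_j,a_{0,j})<\varepsilon_0$ and $\varphi_m(y_j)<m$ for all $j<n$ and $m\ge1$. It is open and contains $\bar b\res n$. By (ii), it is included in $O'_0\subseteq O$.

\smallskip
\emph{Verification.} Suppose that the entries of $\bar y$ lie in $V_{m,m}$ for all $m\ge m_0$. This holds for some $m_0$ in case (b), and with $m_0=0$ in case (a). For $m\ge m_0$, choose $\bar t_m$ from $T_m$ with $\bar t_m(\bar a_m)$ coordinatewise at $\rho_{m+1}$-distance less than $\varepsilon_m$ from $\bar y$. By (iv), corresponding entries of $\bar t_{m+1}(\bar a_m,0)$ and $\bar t_m(\bar a_m)$ differ by less than $3\varepsilon_m$. By (i) they are equal. So (v) gives $\bar t_{m+1}(\cdot,0)=\bar t_m$ on the ball $B$ chosen in round $m$. By continuity and analytic continuation,
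\[
J_{m+1}(\bar t_{m+1})\subseteq J_m(\bar t_m).
\]
In case (a) we can take $\bar t_0$ to be the identity, so all these ideals are zero. In case (b) the sequence is eventually constant, being a chain of prime ideals in a polynomial ring. If its final value were non-zero, it would contain a non-zero polynomial over $D_\omega$. That polynomial would vanish at $\bar y=\lim_m\bar t_m(\bar a_m)$, contrary to independence. So $\bar t_m$ is free for the required values of $m$, and (ii) gives \eqref{eq:capture}.
\end{proof}

Part (b) of the next lemma is a version of Mycielski's theorem \cite{Myc} for Polish fields. Together with (c), it lets us seal dense sets in the manner of \cite{Jen}.

\begin{lemma}\label{lem:Ffusion}
\leavevmode
\begin{enumerate}
\item $\mathbf F_n$ has fusion.
\item Given $(Z,D)$ and comeager sets $X_l\subseteq Z^l$ for $l\ge1$, there is $(Z_*,D_*)\le(Z,D)$ such that every $l$-tuple from $Z_*$ independent over $D$ is in $X_l$.
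\item Given countably many dense open $\mathcal E_j\subseteq\mathbf F_n$, every field pair has an extension $(Z,D)$ such that each set $\bigcup\{O\mid(Z,D,O)\in\mathcal E_j\}$ is dense in $Z^n$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Follow the strategy of Lemma~\ref{lem:game}. Take the cone below $(Z_m,D_m,O_m)$ in $\mathbf F_{n+m}$, with the maps $(Z,D,O)\mapsto(Z,D,\bar t[O])$ for the $n$-tuples $\bar t\in R_m$. By (P3) this is a frame. Pad it to size $\ell_m$ with distant integer translates of one of these maps. By Lemma~\ref{lem:game}(a), the open set of any extension of $(Z_*,D_*,O_*)$ meets some $\bar t[O'_m]$. So I wins.

(b) Let II never change the pair $(Z,D)$. In round $m$, let II shrink $O_m$ so that, for all $l$ and all $l$-tuples $\bar t\in R_m$, the set $\bar t[O'_m]$ lies in the first $m$ of the dense open sets witnessing that $X_l$ is comeager. Apply Lemma~\ref{lem:game}(b).

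(c) Build a descending sequence $(Z_m,D_m)$. For each $j$, and each non-empty basic open set $O$ of some $Z_m^n$, use a later step $m'$ to extend $(Z_{m'},D_{m'},O\cap Z_{m'}^n)$ to a condition $(Z_{m'+1},D_{m'+1},O')\in\mathcal E_j$. The limit given by (P2) is as required.
\end{proof}

We identify a field pair $(Z,D)$ with the condition $(Z,D,Z^n)$. In a generic extension, Polish fields, open sets and Borel functions are reinterpreted from their codes. The properties of them that we use persist by Shoenfield's theorem.

Let $G\subseteq\mathbf F_n$ be generic. Its open sets shrink to a point $\bar x\in\R^n$. If $(Z,D)\in G$, then by density they converge to $\bar x$ in a complete metric for $Z^n$. Moreover $\bar x$ is independent over $D$, and $(Z,D,O)\in G$ if and only if $\bar x\in O$.

Given countably many names $\dot c_j$ for elements of $N$, apply part (c) to the sets of conditions deciding them, and then part (b) to the resulting dense open subsets of $Z^n$. This gives:
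\begin{enumerate}[label=(B)]
\item Every field pair has an extension $(Z_*,D_*)$ forcing $\dot c_j=f_j(\bar x)$ for all $j$, where the $f_j\in N$ are Borel functions with countable range.
\end{enumerate}

\begin{lemma}\label{lem:Fheight}
$\mathbf F_n$ has height at most $n$.
\end{lemma}

\begin{proof}
Let $r_0\le_N\dots\le_Nr_{n+1}$ be reals in $N[G]$. By (B), Lemma~\ref{lem:Ffusion}(b) and density, there are pairs $(Z_*,D_*)\le(Z,D)$ in $G$ and a countable transitive model $M\in N$ of enough set theory such that:
\begin{itemize}
\item $M$ contains codes for $Z$, for $D$, and for Borel functions $f_j$ with $r_j=f_j(\bar x)$;
\item every $l$-tuple from $Z_*$ independent over $D$ is Cohen generic in $Z^l$ over $M$.
\end{itemize}
Let $E_j$ be the field $\{c\in Z_*\mid c\le_Nr_j\}$. The transcendence degree of $\bar x$ over $E_j$ is non-increasing in $j$ and lies between $0$ and $n$. So it is the same for some $j$ and $j+1$. Let $\bar s$ be a maximal subtuple of $\bar x$ independent over $E_j$; it is then independent over $E_{j+1}$ too. Choose $\bar c$ from $E_j$, independent over $D$, with $\bar x\in\rcl(D,\bar c,\bar s)^n$. By (S3), $r_{j+1}=h(\bar c,\bar s)$ for a Borel function $h$ coded in $M$.

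Consider the statement that some $\bar s'$ from $Z_*$ is independent over $D(\bar c)$ and satisfies $h(\bar c,\bar s')=r_{j+1}$. It is true, and it is $\varSigma^1_1$ in parameters that are $\le_Nr_{j+1}$. So it has a witness $\bar s'$ from $E_{j+1}$. The tuple $(\bar c,\bar s',\bar s)$ is then independent over $D$, hence Cohen generic over $M$. By mutual genericity,
\[
r_{j+1}\in M[\bar c,\bar s']\cap M[\bar c,\bar s]=M[\bar c].
\]
Hence $r_{j+1}\le_Nr_j$.
\end{proof}

\begin{lemma}\label{lem:Fcover}
Let $\pi_i\colon\R^{n+1}\to\R^n$ be semialgebraic maps and let $A_i\subseteq\R^{n+1}$ be $\bS$ sets, for $i\in\omega$, both sequences being coded in $N$. Some condition of $\mathbf F_n$ forces that either the $A_i$ do not cover $\R^{n+1}$, or some $\pi_i$ is not countable-to-one on $A_i$.
\end{lemma}

\begin{proof}
Suppose not, so that every condition forces the opposite. Work in $N$. Let $K$ be a countable field over which all the $\pi_i$ are defined, and let $\bar\lambda\in\R^n$ be independent over $K$. Put $D_0=\rcl(K,\bar\lambda)$, and let $\theta(z)=z_n-\sum_{j<n}\lambda_jz_j$ for $z\in\R^{n+1}$. The set
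\[
C(\bar x)=\{\theta(z)\mid\exists i\ (z\in A_i\text{ and }\pi_iz\in\rcl(D_0,\bar x)^n)\}
\]
is forced to be countable. By (B), there are a pair $(Z,D)\le(\R,D_0)$ and a countable $C\in N$ such that $(Z,D)$ forces $C(\bar x)\cap N\subseteq C$. Choose $t\in Z\setminus(C\cup D_0)$, and put $D'=\rcl(D,t)$.

Let $G$ be generic with $(Z,D')\in G$, and consider the point $z=(\bar x,t+\bar\lambda\cdot\bar x)$. It is independent over $D_0$, and $\theta(z)=t$. Fix $i$ with $z\in A_i$.

We claim that $t\notin\rcl(D_0,\pi_iz)$. The field $K(\pi_iz)$ has transcendence degree at most $n$ over $K$. So there is a derivation $\partial$ of $\rcl(K,z)$ that vanishes on $K(\pi_iz)$ but not on all coordinates of $z$. As $\bar\lambda$ is independent over $\rcl(K,z)$, we can extend $\partial$ to $\rcl(D_0,z)$ with $\partial\bar\lambda=0$. For the same reason $\partial t=\partial z_n-\sum_{j<n}\lambda_j\partial z_j\ne0$, which proves the claim.

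By the claim, $\rcl(D_0,z)$ has a transcendence basis $(\bar y,t)$ over $D_0$ with $\pi_iz\in\rcl(D_0,\bar y)^n$. Thus $t\in C(\bar y)$. The $n$-tuples $\bar x$ and $\bar y$ are interalgebraic over $D'$. By (S3) and (S4), some $D'$-chart $h$, defined on a rational box $B$, sends $\bar x$ to $\bar y$. Being such a chart is a first-order property of the terms involved, so it also holds in $N$. Hence $(Z'',D'',O)\mapsto(Z'',D'',h[O])$ is an isomorphism, in $N$, between the cones below $(Z,D',B\cap Z^n)$ and $(Z,D',h[B\cap Z^n])$. It turns $G$ into a generic filter that contains $(Z,D)$, has generic point $\bar y$, and gives the same extension. Therefore $t\in C(\bar y)\cap N\subseteq C$, a contradiction.
\end{proof}

\subsection{The iteration}
\begin{proof}[Proof of Theorem~\ref{th:negative}]
Force over $\Ll$ with the countable support iteration of length $\omega_1$ whose iterand at each stage is the lottery sum of $\mathbf F_n$ and all the $\mathbf T_K$, as computed at that stage. The iterands add reals, have fusion, and have height at most $n$. By properness, $\omega_1$ is preserved and every real appears at a countable stage.

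Suppose that in $\Ll[G]$ there are reals $b_0,\dots,b_n$, none of which is constructible from the others. Let $\delta$ be least such that all of them lie in $\Ll[G_\delta]$. Then $\delta>0$, and we may assume that $b_0$ first appears at stage $\delta$. If $\delta$ is a limit, Lemma~\ref{lem:iteration} gives $b_1\in\Ll[b_0]$, which is impossible. If $\delta=\eta+1$, the same lemma shows that $b_0$ constructs every real of $N=\Ll[G_\eta]$. Hence
\[
0<_Nb_0<_Nb_0\oplus b_1<_N\dots<_Nb_0\oplus\dots\oplus b_n,
\]
against the bound on the height. So $\Dc$ has breadth at most $n$.

Suppose that (a) fails for $U$. Choose a subspace $S$ spanned by $n$ vectors $c_0,\dots,c_{n-1}$, and vectors $v,w$, with $U\subseteq(S+\R v)\cup(S+\R w)$. If $k=1$, take $w=0$. Pull the covering back along the map
\[
(\bar x,s,t)\mapsto\sum\nolimits_{j<n}x_jc_j+sw+tv.
\]
For a suitable countable field $K$, this gives a covering of the kind described in Lemma~\ref{lem:Tcover}, with $I_1=\emptyset$ if $k=1$.

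So a failure of (a) or (b) gives a covering of the kind treated in Lemma~\ref{lem:Tcover} or Lemma~\ref{lem:Fcover}, coded in some $\Ll[G_\xi]$. By Shoenfield's theorem and the preservation of $\omega_1$, the same codes define such a covering in $\Ll[G_{\eta+1}]$ for every $\eta\ge\xi$. But at each of these stages some condition of the iterand forces that they do not. As supports are bounded, by density $G$ picks such a condition at some stage. This contradiction proves (a) and (b).

Finally, (b) and \eqref{eq:AN} show that $\Dc$ does not have breadth at most $n-1$.
\end{proof}

\section{The classification}\label{sec:class}

We need one more model, for which we quote two known results. Force over $\Ll$ with the product of $n$ copies of Sacks forcing. In the extension $\Dc$ is isomorphic to $\mathscr P(n)$, and so has breadth $n$ (see \cite{Kan,Not}). By the lightface form of Schilhan's theorem \cite{Sch}, in the same extension every $\varSigma^1_1$ hypergraph on the reals has a $\varDelta^1_2$ maximal independent set. Applied to the algebraically dependent finite sets, this yields a $\varDelta^1_2$ transcendence basis. Thus the hypotheses of Proposition~\ref{prop:basis} are consistent with breadth exactly $n$.

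\begin{corollary}\label{cor:class}
Let $n\ge1$ and $k\le1$, and let $U\subseteq\Q^d$ be a system of directions. Over $\ZFC$ together with ``$\Dc$ has breadth exactly $n$'', the existence of a $\lS$ $(U,\aleph_k)$-covering is
\begin{enumerate}
\item refutable if $|U|<n+3-k$,
\item provable if $\nu_n(U)\ge3-k$,
\item independent in all other cases.
\end{enumerate}
Moreover, $\ZFC$ proves it equivalent to ``$\Dc$ has breadth at most $n$'' if and only if $U$ consists of $n+3-k$ linearly independent vectors.
\end{corollary}

\begin{proof}
In case (a), a covering pulls back to one for the canonical basis of $\R^{n+2-k}$. By \eqref{eq:AN}, the breadth would be at most $n-1$. Case (b) is Theorem~\ref{th:positive}. In case (c), the covering does not exist in the model of Theorem~\ref{th:negative}. It exists in the Sacks product extension, by Proposition~\ref{prop:basis} applied to the projections $p\mapsto p_u$.

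If the equivalence is provable, then the classification for $n$ and for $n+1$ gives $\nu_n(U)\ge3-k$ and $|U|\le n+3-k$. As $2n+3>n+3$, Lemma~\ref{lem:nu} and the remark after it show that $U$ has rank $n+3-k$. The converse follows from \eqref{eq:AN} by pulling back.
\end{proof}

We can now answer the question of \cite[\S5.1]{AN}.

\begin{corollary}\label{cor:question}
It is consistent that $\Dc$ is linearly ordered and the plane is not a countable union of $\bS$ $\sigma$-fogs, $\sigma$-clouds and $\sigma$-sprays, whatever their directions and centers.

For $n\ge1$ and $k\le1$, the statement that the plane is covered by $n+3-k$ $\lS$ $\aleph_k$-fogs is independent of $\ZFC$ together with ``$\Dc$ has breadth exactly $n$''. The same is true for $\aleph_k$-clouds with constructible non-collinear centers, and for $\aleph_k$-sprays with constructible collinear centers.
\end{corollary}

\begin{proof}
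Each $\sigma$-fog, $\sigma$-cloud or $\sigma$-spray in the plane is mapped countable-to-one into $\R$ by a semialgebraic function. After multiplying the sets by $\R^{n-1}$, Theorem~\ref{th:negative}(b) rules out all such coverings. The first assertion is the case $n=1$.

In the Sacks product extension, apply Proposition~\ref{prop:basis} with rational directions or centers. For clouds, first remove the lines joining two centers, and then add each of these lines to a cloud whose center is not on it.
\end{proof}

\section{Open questions}\label{sec:questions}

\subsection{Coverings of the plane}
Planar coverings follow from bounded breadth together with a $\lS$ transcendence basis, but not from bounded breadth alone.

\begin{question}
Let $n\ge1$. Does a covering of the plane by $n+3$ $\lS$ fogs with rational directions imply one by $n+3$ $\lS$ clouds with rational centers?
\end{question}

\subsection{Flats of higher dimension}
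The classical theory also treats sets with small intersections with the cosets of given subspaces of any dimension; see \cite{EJM}.

\begin{question}
For which finite families of rational subspaces of $\R^d$ does breadth at most $n$ imply the existence of the corresponding $\lS$ covering?
\end{question}

\begin{thebibliography}{DGPV83}

\bibitem[AN24]{AN} A. Andretta and L. Notaro, \emph{The breadth of constructibility degrees and definable Sierpi\'nski's coverings}, arXiv:2408.10182.

\bibitem[Bag68]{Bag} F. Bagemihl, \emph{Decompositions of the plane into sets, and coverings of the plane with curves}, Czechoslovak Math. J. 18 (1968), 616--621.

\bibitem[BL79]{BL} J. E. Baumgartner and R. Laver, \emph{Iterated perfect-set forcing}, Ann. Math. Logic 17 (1979), 271--288.

\bibitem[BCR98]{BCR} J. Bochnak, M. Coste and M.-F. Roy, \emph{Real algebraic geometry}, Springer, 1998.

\bibitem[Dav63]{Dav} R. O. Davies, \emph{The power of the continuum and some propositions of plane geometry}, Fund. Math. 52 (1963), 277--281.

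\bibitem[DGPV83]{DGPV} W. Deuber, R. L. Graham, H. J. Pr\"omel and B. Voigt, \emph{A canonical partition theorem for equivalence relations on $\mathbb Z^t$}, J. Combin. Theory Ser. A 34 (1983).

\bibitem[EJM94]{EJM} P. Erd\H{o}s, S. Jackson and R. D. Mauldin, \emph{On partitions of lines and space}, Fund. Math. 145 (1994), 101--119.

\bibitem[Jec03]{Jech} T. Jech, \emph{Set theory}, third edition, Springer, 2003.

\bibitem[Jen70]{Jen} R. B. Jensen, \emph{Definable sets of minimal degree}, in: Mathematical logic and foundations of set theory, North-Holland, 1970.

\bibitem[Kan99]{Kan} V. Kanovei, \emph{On non-wellfounded iterations of the perfect set forcing}, J. Symbolic Logic 64 (1999).

\bibitem[Mil83]{Mil} A. W. Miller, \emph{Mapping a set of reals onto the reals}, J. Symbolic Logic 48 (1983).

\bibitem[Myc64]{Myc} J. Mycielski, \emph{Independent sets in topological algebras}, Fund. Math. 55 (1964).

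\bibitem[Not25]{Not} L. Notaro, \emph{Constructibility real degrees in the side-by-side Sacks model}, arXiv:2504.04902.

\bibitem[Ros06]{Ros} A. Ros{\l}anowski, \emph{$n$-localization property}, J. Symbolic Logic 71 (2006).

\bibitem[Sch22]{Sch} J. Schilhan, \emph{Tree forcing and definable maximal independent sets in hypergraphs}, J. Symbolic Logic 87 (2022); arXiv:2009.06445.

\bibitem[TW15]{TW} A. T\"ornquist and W. Weiss, \emph{The $\Sigma^1_2$ counterparts to statements that are equivalent to the Continuum Hypothesis}, J. Symbolic Logic 80 (2015); arXiv:1201.0382.

\bibitem[Zap17]{Zap} J. Zapletal, \emph{Hypergraphs and proper forcing}, arXiv:1710.10650.

\end{thebibliography}

\end{document}
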